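\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{A Limit Theorem for Slow Nested Recurrence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
A sequence is \emph{slow} if each term exceeds the previous one by 0 or 1. We show that $A(n)/n$ converges for every slow solution of every recurrence
\[
A(n)=\sum_{i=1}^{p}A\bigl(n-s_i-A(n-a_i)\bigr)+\sum_{i=1}^{q}A\bigl(t_i+A(n-b_i)\bigr)+\nu ,
\]
whatever the parameters and the initial conditions. In the case $p=q=1$, which contains Conway's recurrence, the error is $O(1/\sqrt{\log n})$, and this is best possible. In particular, Mallows' irregular variant of Conway's sequence has a limiting ratio. For recurrences of Conway type nested to any depth, we show that the ratio of a slow solution either converges or is asymptotic to a periodic function of $\log n$, and that both cases occur. We also prove that Grytczuk's sequences have a limiting ratio at every depth, which answers a question of Isgur and Rahman.
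\end{abstract}

\section{Introduction}

A recurrence relation is \emph{nested} when the unknown sequence occurs inside one of its own arguments. The best known is Hofstadter's \cite{GEB},
\begin{equation}
Q(n)=Q(n-Q(n-1))+Q(n-Q(n-2)),\qquad Q(1)=Q(2)=1. \label{eq:Q}
\end{equation}
Numerically, $Q(n)/n$ seems to approach $1/2$. This has not been proved, and it is not even known that every term is defined.

The model of what one would like to prove is the Conway-Hofstadter sequence
\begin{equation}
C(n)=C(C(n-1))+C(n-C(n-1)),\qquad C(1)=C(2)=1. \label{eq:C}
\end{equation}
Conway showed that $C(n)/n\to1/2$. Mallows \cite{Mallows}, and later Kubo and Vakil \cite{KV}, described the sequence exactly in terms of Pascal's triangle. By their work, the largest value of $|C(n)/n-1/2|$ on $[2^m,2^{m+1}]$ has order $m^{-1/2}$.

A small change destroys this structure. Mallows \cite{Mallows} also considered
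\begin{equation}
M(n)=M(M(n-2))+M(n-M(n-2)),\qquad M(1)=M(2)=1. \label{eq:M}
\end{equation}
Its differences look irregular, and to our knowledge it has remained open whether $M(n)/n$ has a limit; see \cite[E31]{Guy} and \cite[A005229]{OEIS}.

Grytczuk \cite{Gr} changed the depth of the nesting instead. With $A^k$ denoting $k$-fold composition, his sequences are given by
\begin{equation}
A(n)=A(A^k(n-1))+A(n-A^k(n-1)),\qquad A(1)=A(2)=1. \label{eq:Gr}
\end{equation}
Isgur and Rahman \cite{IR} asked whether $A(n)/n$ converges for all $k\ge2$. Cloitre, Ma and Zhang \cite{CMZ} recently settled the case $k=2$, with the sharp error term.

The sequences (\ref{eq:C}), (\ref{eq:M}) and (\ref{eq:Gr}) are \emph{slow}: consecutive terms differ by 0 or 1. Much of the literature is about slow solutions \cite{BKT,ILM,IR}. The limit theorems that we know for relatives of (\ref{eq:C}) start from an explicit description of the solution, or at least from \emph{anchors}, which are geometrically spaced points where its value is known. The most general is a theorem of Cloitre that derives limits from anchors for slow sequences (we rely on the account in \cite{CMZ}). No such information is available for (\ref{eq:M}), or for arbitrary initial conditions.

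Celaya and Ruskey \cite{CR} constructed a nested recurrence that simulates any tag system, and saw this as evidence that general theorems in the subject would be hard to find. We look for such theorems among slow solutions, and ask two questions. Must the ratio $A(n)/n$ converge, even when nothing else is known about $A$? When it does not, how can it behave? Theorems \ref{thm:rate} and \ref{thm:all} show that it always converges for the meta-Fibonacci recurrences displayed in the abstract. Theorem \ref{thm:per} shows that for recurrences of Conway type, of any depth, the only other possibility is a periodic oscillation in $\log n$. Theorems \ref{thm:depth} and \ref{thm:gr} treat the family (\ref{eq:Gr}).

\section{Slow Sequences and Splittings}

Our sequences are indexed from 1 and take positive integer values. A \emph{solution} of a recurrence is an infinite sequence that satisfies it beyond finitely many initial conditions. We extend a slow sequence $A$ to $[1,\infty)$ by linear interpolation and put
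\[
B(x)=x-A(x).
\]
Both $A$ and $B$ are nondecreasing and 1-Lipschitz. If one of them is bounded we call $A$ \emph{degenerate}. Then $A(n)/n$ tends to 0 or 1 with error $O(1/n)$.

\begin{example}\label{ex:M}
The sequence $M$ begins
\[
1,1,2,3,3,4,5,6,6,7,7,8,9,10,10,11,12,12,13,14,\ldots
\]
It is slow by a criterion of Isgur and Rahman \cite[Section 2]{IR}: a solution of $A(n)=A(A^k(n-b))+A(n-A^k(n-b))$ with $A(1)=1$ exists and is slow if it is slow up to and including the first computed term.

Each step splits $n$ into two parts, as in $M(20)=M(12)+M(8)$. So $M(n)/n$ is a weighted average of two earlier ratios. For $n\ge6$ both parts are at least 3, and induction from $n=3,4,5$ gives $3/5\le M(n)/n\le3/4$ for $n\ge3$.
\end{example}

We now isolate what this example uses. A \emph{splitting} is a pair of nondecreasing maps $\phi_0,\phi_1:[N,\infty)\to[1,\infty)$ such that, for some $c\in(0,1/2]$,
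\[
\phi_0(x)+\phi_1(x)=x,\qquad \phi_0(x)\ge cx,\qquad \phi_1(x)\ge cx .
\]
A function $f:[1,\infty)\to\mathbb R$ is \emph{almost additive} if, for some $K\ge0$,
\[
|f(x)-f(\phi_0(x))-f(\phi_1(x))|\le K\qquad(x\ge N).
\]
A \emph{tuple} will always be a nondecreasing list $\mathbf x=(x_1,\ldots,x_m)$ of numbers in $[1,\infty)$. The maps $\phi_i$ act on tuples entry by entry.

\begin{lemma}\label{lem:descent}
Suppose that $G(\mathbf x)\ge G(\phi_0\mathbf x)+G(\phi_1\mathbf x)-K$ for all $m$-tuples with $x_1\ge N$. If $y_1\ge X\ge N$, then there is a tuple $\mathbf x$ with $X\le x_1\le X/c$ and
\[
G(\mathbf x)/x_1\le G(\mathbf y)/y_1+K/X .
\]
\end{lemma}
\begin{proof}
The function $H=G-K$ satisfies $H(\mathbf y)\ge H(\phi_0\mathbf y)+H(\phi_1\mathbf y)$. Hence $H(\phi_i\mathbf y)/\phi_i(y_1)\le H(\mathbf y)/y_1$ for some $i$. As long as $y_1>X/c$, replace $\mathbf y$ by this $\phi_i\mathbf y$. The first entry stays above $X$ and is multiplied by at most $1-c$, so the process ends at a tuple $\mathbf x$ as required. \qed
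\end{proof}

Let $f$ be continuous and almost additive, and put $r(x)=f(x)/x$. Taking $m=1$ and $G=\pm f$ gives a maximum principle: for $X\ge N$,
\begin{equation}
\min_{[X,X/c]}r\le\inf_{[X,\infty)}r+\frac KX,\qquad
\max_{[X,X/c]}r\ge\sup_{[X,\infty)}r-\frac KX. \label{eq:window}
\end{equation}

\begin{lemma}\label{lem:growth}
Let $f,\phi_0,\phi_1$ tend to infinity. If $\phi_0(x)+\phi_1(x)=x$ and $f(x)\ge f(\phi_0(x))+f(\phi_1(x))-K$ for all large $x$, then $\liminf f(x)/x>0$.
\end{lemma}
\begin{proof}
Choose $X\ge1$ with $f\ge K+1$ on $[X,\infty)$. Choose $X'$ so that on $[X',\infty)$ the hypotheses hold and $\phi_0,\phi_1\ge X$. Then $f(x)-K\ge x/X'$ on $[X,X']$. For $x>X'$ both $\phi_i(x)$ lie in $[X,x-1]$, so the inequality extends to all $x\ge X$ by induction on $\lceil x\rceil$. \qed
\end{proof}

Let $\phi$ be a composition of one or more copies of $A$ and $B$. A recurrence is of \emph{Conway type}, with \emph{selector} $\phi$, if it has the form
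\[
A(n)=A(\phi'(n))+A(n-\phi''(n))+\nu .
\]
Here $\nu$ is an integer, and $\phi'$ and $\phi''$ are obtained from $\phi$ by adding integer constants at any stages of the composition. Thus (\ref{eq:C}) and (\ref{eq:M}) have selector $A$, and (\ref{eq:Gr}) has selector $A^k$.

\begin{lemma}\label{lem:split}
Let $A$ be a nondegenerate slow solution of a recurrence of Conway type with selector $\phi$. Then $\phi_1(x)=\phi(x)$ and $\phi_0(x)=x-\phi(x)$ form a splitting for which $A$ is almost additive.
\end{lemma}
\begin{proof}
For large $x$ the map $\phi_1$ is defined, nondecreasing and 1-Lipschitz, so $\phi_0$ is nondecreasing too. Since $A(y),B(y)\le y$ for large $y$, we have $\phi_0(x)\ge\min(A(x),B(x))$. Thus both $\phi_i$ tend to infinity. As $A$ and $B$ are Lipschitz, deleting the added constants and passing to real $x$ changes the recurrence by $O(1)$. So $A=A\circ\phi_0+A\circ\phi_1+O(1)$, and the same then holds for $B$. By Lemma \ref{lem:growth}, $A(x)/x$ and $B(x)/x$ are eventually bounded away from zero. Hence so are $\phi_0(x)/x$ and $\phi_1(x)/x$. \qed
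\end{proof}

\section{Conway's Recurrence with Arbitrary Shifts}

When the selector is $A$, we can break $x$ repeatedly into $A(x)$ and $B(x)$, each time keeping one part with probability proportional to its size. The larger the ratio $A(x)/x$, the more often we keep the first part. Monotonicity, on the other hand, forces the walks from two comparable starting points to have comparable distributions. The proof plays these two facts against each other.

This size-biased walk and a maximum principle like (\ref{eq:window}) also appear in \cite{CMZ}, for a different sequence. Our new ingredient is the comparison (\ref{eq:compare}). It gives a Harnack inequality, which we iterate in the way that is standard for elliptic equations.

\begin{theorem}\label{thm:rate}
Every slow solution of
\[
A(n)=A(n-s-A(n-a))+A(t+A(n-b))+\nu
\]
satisfies $A(n)/n=\alpha+O(1/\sqrt{\log n})$ for some constant $\alpha$.
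\end{theorem}
\begin{proof}
We may assume that $A$ is nondegenerate, and use the splitting $\phi_1=A$, $\phi_0=B$. Put $r(x)=A(x)/x$. Let $\alpha(X)$ and $\beta(X)$ be the infimum and supremum of $r$ on $[X,\infty)$, and let $\delta(X)=\beta(X)-\alpha(X)$.

Fix $X\ge N$ and an integer $T\ge1$, and set $Y=Xc^{-T}$. For $x\ge Y$, define a random word $\omega_1\ldots\omega_T$ and points $x_0=x$, $x_j=\phi_{\omega_j}(x_{j-1})$ as follows. Given the past, $\omega_j=i$ with probability $\phi_i(x_{j-1})/x_{j-1}$. In particular $\omega_j=1$ with probability $r(x_{j-1})$. Note that $x_j\ge c^{j-T}X\ge X$.

The product of the transition probabilities telescopes, so a word $w$ has probability $\mathbb P_x(w)=\phi_{w_T}\circ\cdots\circ\phi_{w_1}(x)/x$. The numerator is nondecreasing in $x$. Therefore
\begin{equation}
\mathbb P_x(w)\le\frac yx\,\mathbb P_y(w)\qquad(Y\le x\le y). \label{eq:compare}
\end{equation}

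By almost additivity, the conditional expectation of $r(x_j)$ given $x_{j-1}$ is within $K/x_{j-1}$ of $r(x_{j-1})$. These errors total at most $K/X$. Put
\[
Z=\frac1T\sum_{j=1}^T\omega_j,\qquad \bar r=\frac1T\sum_{j=1}^Tr(x_{j-1}).
\]
Then $|\mathbb E_x\bar r-r(x)|\le K/X$. The variables $\omega_j-r(x_{j-1})$ are martingale differences bounded by 1, so $\mathbb E_x|Z-\bar r|\le T^{-1/2}$. Since $\bar r\ge\alpha(X)$, the variable $h=\max(Z-\alpha(X),0)$ satisfies
\[
\bigl|\mathbb E_xh-(r(x)-\alpha(X))\bigr|\le e,\qquad\text{where } e=K/X+T^{-1/2}.
\]
Now $h$ is a nonnegative function of the word alone, so (\ref{eq:compare}) gives
\begin{equation}
r(x)-\alpha(X)-e\le\frac yx\bigl(r(y)-\alpha(X)+e\bigr)\qquad(Y\le x\le y). \label{eq:harnack}
\end{equation}

Let $X'=Y/c$. By (\ref{eq:window}) we can choose $x\in[Y,X']$ with $r(x)\ge\beta(X')-e$, and $y\in[X',X'/c]$ with $r(y)\le\alpha(X')+e$. Then (\ref{eq:harnack}) yields
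\[
\delta(X')-2e\le c^{-2}\bigl(\alpha(X')-\alpha(X)+2e\bigr)\le c^{-2}\bigl(\delta(X)-\delta(X')+2e\bigr).
\]
With $\mu=(1+c^2)^{-1/2}\in(1/2,1)$, it follows that
\begin{equation}
\delta(Xc^{-T-1})\le\mu^2\bigl(\delta(X)+4K/X+4T^{-1/2}\bigr). \label{eq:contract}
\end{equation}

Finally, put $X_0=N$, $T_j=\lceil\mu^{-2j}\rceil$ and $X_{j+1}=X_jc^{-T_j-1}$. As $X_j\ge2^j$, the numbers $D_j=\mu^{-j}\delta(X_j)$ satisfy $D_{j+1}\le\mu(D_j+4K+4)$ by (\ref{eq:contract}), so they are bounded. Thus $\delta(X_j)=O(\mu^j)$, while $\log X_{j+1}=O(\mu^{-2j})$. Hence $\delta(X)=O(1/\sqrt{\log X})$. \qed
\end{proof}

The sequence $C$ shows that the error term cannot be improved. Together with Example \ref{ex:M}, the theorem gives the following.

\begin{corollary}
The ratio $M(n)/n$ converges to a computable number in $[3/5,3/4]$, with error $O(1/\sqrt{\log n})$.
\end{corollary}

\begin{example}\label{ex:fast}
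Slowness cannot be dropped from Theorem \ref{thm:rate}. Take
\[
A(n)=A(A(n-3))+A(n-A(n-3))
\]
with initial conditions $2,1,3$. By induction $A(n)\equiv-n\pmod 3$, and both arguments are congruent to $-n$. So the multiples of 3 never interact with the other indices. On the multiples of 3 we get $A(n)=n$. On the other indices $n\ge2$, induction from $n=2,4,5$ gives $1/2\le A(n)/n\le4/5$.
\end{example}

\section{Any Number of Terms}

Theorem \ref{thm:rate} is the critical case of the general meta-Fibonacci recurrence. In the other cases the arguments do not add up to $n$, and it is enough to compare upper and lower limits, as in \cite[Section 3]{IR}.

\begin{theorem}\label{thm:all}
For every slow solution of
\[
A(n)=\sum_{i=1}^{p}A\bigl(n-s_i-A(n-a_i)\bigr)+\sum_{i=1}^{q}A\bigl(t_i+A(n-b_i)\bigr)+\nu ,
\]
the ratio $A(n)/n$ converges.
\end{theorem}
\begin{proof}
We may assume that $A$ is nondegenerate. Since $A$ is Lipschitz,
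\begin{equation}
A(x)=pA(B(x))+qA(A(x))+O(1). \label{eq:pq}
\end{equation}
If $p=0$, then $q\ge1$, and $A(y)=y/q+O(1)$ because $A$ takes every large value. The case $p=q=1$ is Theorem \ref{thm:rate}. Exclude these cases.

Let $\alpha$ and $\beta$ be the lower and upper limits of $r(x)=A(x)/x$, and put $h(u)=p(1-u)+qu$. Divide (\ref{eq:pq}) by $x$, and let $x\to\infty$ with $r(x)\to\alpha$ or $r(x)\to\beta$. This gives
\[
\alpha\ge h(\alpha)\alpha,\qquad\beta\le h(\beta)\beta .
\]
If $(p,q)=(1,0)$, then $\beta=0$ and we are done.

In the remaining cases $\alpha>0$. For $q\ge1$ this follows from Lemma \ref{lem:growth}. Suppose that $q=0$, $p\ge2$ and $\alpha=0$. Then there are arbitrarily large $x$, with $r(x)\to0$, at which $r$ attains its minimum over $[1,x]$. At these points (\ref{eq:pq}) gives $A(x)\ge2(1-r(x))A(x)-O(1)$, which is impossible as $A$ is unbounded.

Hence $h(\alpha)\le1\le h(\beta)$. If $q=0$, then $h$ is strictly decreasing, so $\alpha=\beta=1-1/p$. If $q\ge1$, then $h>1$ on $(0,1)$, so $\alpha=\beta=1$. \qed
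\end{proof}

\section{Peaks and Troughs}

With deeper nesting, the ratio of a slow solution need not converge.

\begin{example}\label{ex:osc}
Take the recurrence in (\ref{eq:Gr}) with $k=2$, but with initial conditions $1,2,2,3$. The solution
\[
1,2,2,3,4,4,5,6,7,8,8,8,9,10,11,12,\ldots
\]
is slow by the criterion in Example \ref{ex:M}. Let $E_1,E_2,\ldots$ be $2,3,4,6,8,12,\ldots$, so that $E_j=2E_{j-2}$. We claim that $A(E_j)=E_{j-1}$ for $j\ge2$, and that $A(E_j-1)=E_{j-1}$ when $j$ is even. Thus $A(n)/n$ takes each of the values $2/3$ and $3/4$ infinitely often.

The claims hold for $j=2,3$. Let $j\ge4$ and $h=E_{j-2}$. The arguments $x(n)=A(A(n-1))$ and $y(n)=n-x(n)$ increase by 0 or 1 at each step. Let $n\ge5$ be the last index at which both are at most $h$. Then $A(n)\le2A(h)=E_{j-1}$, so $x(n+1)\le h$. It follows that $y(n)=h$ and $x(n+1)=x(n)=h-e$ with $e\ge0$. One of $j-1$ and $j-2$ is even, so if $e\ge1$ the two claims and slowness give
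\[
x(n+1)=A\bigl(A(h-e)+A(h)\bigr)\ge h-e+1,
\]
a contradiction. Hence $n=2h=E_j$ and $A(n)=E_{j-1}$. If $j$ is even, then also $A(n-1)=A(h-1)+A(h)=E_{j-1}$.
\end{example}

Our goal in this section and the next is to show that all oscillations are as regular as this one. The nesting will play no role. Fix any splitting and any Lipschitz, almost additive $f$ for which $r(x)=f(x)/x$ does not converge. The function $r$ is bounded. Replacing $f(x)$ by a linear combination of $f(x)$ and $x$, we may assume that
\[
\liminf r(x)=-1,\qquad\limsup r(x)=1 .
\]

For $0<\varepsilon\le1/2$, call $x$ \emph{$\varepsilon$-high} if $r(x)\ge1-\varepsilon$, and \emph{$\varepsilon$-low} if $r(x)\le-1+\varepsilon$. We need three facts.
\begin{enumerate}
\item[(a)] There is $\kappa>1$ such that a $\frac12$-high point and a $\frac12$-low point always differ by a factor of at least $\kappa$. This holds because $f$ is Lipschitz.
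\item[(b)] For each $\varepsilon$ and all large $X$, the interval $[X,X/c]$ contains an $\varepsilon$-high point and an $\varepsilon$-low point. This follows from (\ref{eq:window}).
\item[(c)] As $x\to\infty$, we have $1\pm r(\phi_i(x))\le(1\pm r(x))/c+o(1)$. Indeed, up to $o(1)$, the number $1\pm r(x)$ is an average of the two numbers $1\pm r(\phi_i(x))$, with weights at least $c$, and each of these is at least $-o(1)$.
\end{enumerate}

Given $\varepsilon$, a \emph{peak} is a maximal closed interval in $[N,\infty)$ that has $\varepsilon$-high endpoints and contains no $\varepsilon$-low point. A \emph{trough} is defined symmetrically. By (a) and (b), peaks and troughs form an infinite alternating sequence of compact intervals.

To use (c) we need every peak to reach almost the full height. We arrange this by following the most tightly packed oscillations.

\begin{lemma}\label{lem:full}
For a suitable $\varepsilon$, the maxima of $r$ on successive peaks tend to $1$, and its minima on successive troughs tend to $-1$.
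\end{lemma}
\begin{proof}
Fix $m$ with $\kappa^{m-1}\ge1/c$. Call a tuple \emph{$\eta$-alternating} if $(-1)^tr(x_t)\ge1-\eta$ for all $t$. For $\eta\le1/2$, let $R(\eta)$ be the infimum of $x_m/x_1$ over $\eta$-alternating $m$-tuples with $x_1\ge1/\eta$. By (b), $R(\eta)\le c^{-m}$. So $R(\eta)$ increases to a finite limit $R$ as $\eta$ decreases to 0. Choose $\varepsilon$ with $R(\varepsilon)>R/\kappa$.

We first show that nearly optimal tuples occur at every scale: as $X\to\infty$, there is an $o(1)$-alternating $m$-tuple with
\begin{equation}
X\le x_1\le X/c,\qquad x_m/x_1\le R+o(1). \label{eq:tight}
\end{equation}
Put $\theta=1/X+\sup_{x\ge X}|r(x)|-1$, which is positive and tends to 0. Define
\[
G(\mathbf x)=x_m+\theta^{-1/2}\sum_{t=1}^m\bigl(x_t-(-1)^tf(x_t)\bigr).
\]
By the definition of $R$, some tuple $\mathbf y$ has $y_1\ge X$ and $G(\mathbf y)/y_1\le R+\theta$. Lemma \ref{lem:descent} applies to $G$ with the constant $mK\theta^{-1/2}$. It gives a tuple with $X\le x_1\le X/c$ and
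\[
G(\mathbf x)/x_1\le R+\theta+mK\theta^{1/2}.
\]
Each term of the sum in $G(\mathbf x)$ is at least $-\theta x_m$. Hence $G(\mathbf x)\ge(1-m\theta^{1/2})x_m$, which proves (\ref{eq:tight}). It then follows that each term of the sum is at most $O(\theta^{1/2}x_1)$, so $\mathbf x$ is $o(1)$-alternating.

Now let $I$ be a distant peak or trough, let $y\in I$, and take such a tuple for $X=cy$. It is $\varepsilon$-alternating, and $x_1\le y\le x_m$ by (a) and the choice of $m$. It suffices to show that $I$ contains some $x_t$.

If not, then $I$ lies strictly between some $x_t$ and $x_{t+1}$. One of these points is in a peak and the other in a trough, so at least one whole peak and one whole trough lie between them. We can therefore insert two points to get an $\varepsilon$-alternating $(m+2)$-tuple. By (a), its first $m$ entries span a ratio of at most $(R+o(1))/\kappa^2$. This contradicts $R(\varepsilon)>R/\kappa$. \qed
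\end{proof}

The next step is to count peaks. A monotone map can skip a peak, but it cannot merge two, and so it can skip only finitely often.

\begin{lemma}\label{lem:shift}
There are coprime positive integers $d_0,d_1$, a number $\varepsilon'>0$, disjoint compact intervals $W_1<W_2<\cdots$ and points $u_j\in W_j$ such that
\begin{enumerate}
\item[(i)] $u_j\to\infty$ and $r(u_j)\to1$;
\item[(ii)] $\max W_{j+1}/\min W_j$ is bounded;
\item[(iii)] for large $j$, if $x\in W_j$ and $r(x)\ge1-\varepsilon'$, then $\phi_i(x)\in W_{j-d_i}$ for $i=0,1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\varepsilon$ from Lemma \ref{lem:full}. Starting with the first peak, list the peaks and troughs as $U_1<V_1<U_2<V_2<\cdots$. Choose $u_j\in U_j$ and $v_j\in V_j$ with $r(u_j)\to1$ and $r(v_j)\to-1$.

Fix $i$ and let $j$ be large. By (c), $\phi_i(u_j)$ lies in a peak $U_{\sigma(j)}$, and $\sigma(j)\le j$. The point $\phi_i(v_j)$ is $\varepsilon$-low and lies between $\phi_i(u_j)$ and $\phi_i(u_{j+1})$, so $\sigma(j+1)>\sigma(j)$. Thus $j-\sigma(j)$ is nonnegative and nonincreasing, and eventually equals a constant $d_i$. From then on $\phi_i(v_j)\in V_{j-d_i}$.

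Let $\varepsilon'=c\varepsilon/2$. If $x\in U_j$ is $\varepsilon'$-high, then $\phi_i(x)$ is $\varepsilon$-high by (c). It lies between $\phi_i(v_{j-1})$ and $\phi_i(v_j)$, so it is in $U_{j-d_i}$.

By (b), the endpoints of a distant peak have ratio at most $1/c$, and so do the endpoints of the gap between two consecutive peaks. If $d_i$ were 0, then for each fixed $n$ and all large $j$ the point $\phi_i^n(u_j)\le(1-c)^nu_j$ would lie in $U_j$. This is impossible once $(1-c)^n<c$, so $d_i>0$.

Finally, let $g=\gcd(d_0,d_1)$. Put $W_j=U_{gj}$, renumber the $u_j$ accordingly, and divide $d_0$ and $d_1$ by $g$. \qed
\end{proof}

\section{From Peaks to Periodicity}

Let $\lambda>1$ be the root of $\lambda^{-d_0}+\lambda^{-d_1}=1$. We will show that the graph of $f$ over the $j$th period, scaled down by $\lambda^j$, converges. The idea is that each tuple of points on this curve is nearly an average of tuples on earlier curves, so convex hulls of tuples can only shrink. Two lemmas are needed. The first is a variant of a theorem of Copson \cite{Copson}.

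\begin{lemma}\label{lem:renewal}
Suppose that $S_j\le S_{j-d_0}+S_{j-d_1}$ for all large $j$, and put $s_j=\lambda^{-j}S_j$ and $d=\max(d_0,d_1)$. Then $\max(s_{j-d+1},\ldots,s_j)$ is eventually nonincreasing. If $s_j$ is bounded below, then it converges.
\end{lemma}
\begin{proof}
The first statement holds because $s_j\le\lambda^{-d_0}s_{j-d_0}+\lambda^{-d_1}s_{j-d_1}$. Let $s$ be the limit of the maxima, so that $\limsup s_j=s$. If $s_{j_n}\to s$ along a sequence $j_n\to\infty$, the same inequality forces $s_{j_n-d_i}\to s$. Hence $s_{j_n-t}\to s$ for each fixed $t\ge d_0d_1$, as such a $t$ is a sum of copies of $d_0$ and $d_1$. For each large $n$ we can choose $j_n$ with $s_{j_n}\ge s$ and $d_0d_1\le j_n-n<d_0d_1+d$. Therefore $s_n\to s$. \qed
\end{proof}

For a function $F$ and a tuple $\mathbf x$, write
\[
\gamma_F(\mathbf x)=(x_1,F(x_1),\ldots,x_m,F(x_m)).
\]
If $F$ is Lipschitz on $[z,z']$, let $\Gamma_m(F)$ be the set of all $\gamma_F(\mathbf x)$ with $z\le x_1\le\cdots\le x_m\le z'$.

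\begin{lemma}\label{lem:hull}
Let $F$ and $\tilde F$ be Lipschitz on $[z,z']$ and agree at $z$ and $z'$. If $\Gamma_m(F)$ and $\Gamma_m(\tilde F)$ have the same convex hull for every $m$, then $F=\tilde F$.
\end{lemma}
\begin{proof}
Let $Z$ be the closed set on which $F=\tilde F$. An extreme point of the common hull belongs to both compact sets, so it has the form $\gamma_F(\mathbf x)$ with all $x_t\in Z$. The length of the polygonal path through $m$ points of the plane is a convex function of those points. So its maximum over $\Gamma_m(F)$ is attained at an extreme point of the hull. The length of the graph of $F$ is therefore the supremum of the lengths of inscribed paths with vertices over $Z$.

It follows that $F$ is affine on each component of $[z,z']\setminus Z$, since otherwise all these paths would fall short by a fixed amount. The same holds for $\tilde F$. The two functions agree at the endpoints of such a component, so there are no components. \qed
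\end{proof}

\begin{theorem}\label{thm:per}
Let $f$ be Lipschitz and almost additive for a splitting $(\phi_0,\phi_1)$, and suppose that $f(x)/x$ does not converge. Then there are coprime positive integers $d_0,d_1$ such that, with $\lambda^{-d_0}+\lambda^{-d_1}=1$, the limit
\[
F(x)=\lim_{j\to\infty}\lambda^{-j}f(\lambda^jx)
\]
exists locally uniformly on $(0,\infty)$. Equivalently, $f(x)/x=P(\log_\lambda x)+o(1)$ for a continuous function $P$ of period 1. Moreover, there is $z>0$ such that $\lambda^{-j}\phi_i(\lambda^jz)\to\lambda^{-d_i}z$ for $i=0,1$.
\end{theorem}
\begin{proof}
Normalize $f$ as in the previous section, and use the notation of Lemma \ref{lem:shift}. For $m\ge2$, a linear functional $\xi$ on $\mathbb R^{2m}$ and a number $\Lambda>0$, define
\begin{align*}
H(\mathbf x)&=\xi(\gamma_f(\mathbf x))-\Lambda\,(x_1-f(x_1))-\Lambda\,(x_m-f(x_m)),\\
S_j&=\max\{H(\mathbf x): x_1\in W_j,\ x_m\in W_{j+1}\}.
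\end{align*}
On these tuples the first term of $H$ is $O(u_j)$ by (ii), with a constant independent of $\Lambda$. The differences $x_1-f(x_1)$ and $x_m-f(x_m)$ are at least $-o(u_j)$, and they are $o(u_j)$ when $x_1=u_j$ and $x_m=u_{j+1}$.

Fix $\Lambda$ large in terms of $\xi$. Then for all large $j$, the first and last entries of a maximizing tuple $\mathbf x$ are $\varepsilon'$-high. By (iii), $\phi_i\mathbf x$ is one of the tuples in the definition of $S_{j-d_i}$. Also $H(\mathbf x)\le H(\phi_0\mathbf x)+H(\phi_1\mathbf x)+K'$ for a constant $K'$. Hence Lemma \ref{lem:renewal} applies to $S_j+K'$.

We first use this to find the size of $u_j$. If $\xi$ is the coordinate $x_1$, then $S_j\ge(1-o(1))u_j$, and the lemma gives $u_j=O(\lambda^j)$. If $\xi=-x_1$, then
\[
-(1+o(1))u_j\le S_j\le-\min W_j+o(u_j).
\]
So $S_j+K'$ is eventually negative. By the lemma, $\lambda^{-j}(S_j+K')$ eventually stays below a negative constant, and hence $\lambda^j=O(u_j)$. Now for every $\xi$ and every large $\Lambda$ the sequence $\lambda^{-j}S_j$ is bounded, so it converges to a limit $S(\xi,\Lambda)$.

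The functions $F_j(x)=\lambda^{-j}f(\lambda^jx)$ are locally bounded and have a common Lipschitz constant. Call a subsequence of indices \emph{good} if, along it, $F_j$ converges locally uniformly to some $F$, and the intervals $\lambda^{-j}W_j$ and $\lambda^{-j}W_{j+1}$ converge to some $I$ and $I'$. Every subsequence has a good subsequence. For a good subsequence we have $F(x)\le x$, with equality somewhere in $I$ and somewhere in $I'$.

Passing to the limit, $S(\xi,\Lambda)$ is the maximum of the expression $H$, with $F$ in place of $f$, over $x_1\le\cdots\le x_m$ with $x_1\in I$ and $x_m\in I'$. As $\Lambda\to\infty$, it decreases to the maximum of $\xi$ on the compact set
\[
\Theta_m=\{\gamma_F(\mathbf x): x_1\le\cdots\le x_m,\ F(x_1)=x_1\in I,\ F(x_m)=x_m\in I'\}.
\]
Since $\xi$ is arbitrary, the convex hull of $\Theta_m$ is the same for all good subsequences. In particular, so are the numbers
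\[
z=\min\{x\in I:F(x)=x\},\qquad z'=\max\{x\in I':F(x)=x\}.
\]
Deleting the first and last points maps $\Theta_{m+2}$ linearly onto $\Gamma_m(F)$, taken over $[z,z']$. By Lemma \ref{lem:hull}, all good subsequences have the same limit on $[z,z']$. So $F_j$ converges uniformly on that interval.

Next, choose a good subsequence that remains good when its indices are increased by 1. The shifted subsequence has limit function $F(\lambda x)/\lambda$ and first interval $I'/\lambda$. Hence $\lambda z\in I'$ and $F(\lambda z)=\lambda z$, so $\lambda z\le z'$. As $F_j(\lambda x)=\lambda F_{j+1}(x)$, the convergence on $[z,\lambda z]$ extends to $(0,\infty)$, and the limit satisfies $F(\lambda x)=\lambda F(x)$.

For the last statement, choose $z_j\in W_j$ with $\lambda^{-j}z_j\to z$. Then $r(z_j)\to1$, so $\phi_i(z_j)\in W_{j-d_i}$ for large $j$ and $r(\phi_i(z_j))\to1$. By the minimality of $z$, every limit point of $\lambda^{d_i-j}\phi_i(z_j)$ is at least $z$. The average of these two sequences, with weights $\lambda^{-d_i}$, tends to $z$, so each of them does. Finally, we may replace $z_j$ by $\lambda^jz$, because the maps of a splitting are 1-Lipschitz. \qed
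\end{proof}

Such oscillations are familiar for divide-and-conquer recurrences that split in fixed proportions \cite{EHOPR,HJT}. Here the proportions may vary with $x$ in any manner that keeps the parts monotone and of linear size. Combining the theorem with Lemma \ref{lem:split} gives the following.

\begin{corollary}
Let $A$ be a slow solution of any recurrence of Conway type. Then either $A(n)/n$ converges, or $A(n)/n=P(\log_\lambda n)+o(1)$ with $P$ and $\lambda$ as in Theorem \ref{thm:per}.
\end{corollary}

\section{Deeper Nesting}

For the selector $A^k$ we can say more. The proportions of the split always converge, and oscillation requires an arithmetic coincidence.

\begin{theorem}\label{thm:depth}
Let $A$ be a slow solution of a recurrence of Conway type with selector $A^k$. Then $A^k(n)/n$ converges to some $\sigma$. If $A(n)/n$ does not converge, then $0<\sigma<1$, and $\log\sigma/\log(1-\sigma)$ is a rational number whose numerator in lowest terms is not divisible by $k$.
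\end{theorem}
\begin{proof}
If $A(n)/n\to\alpha$, then $A^k(n)/n\to\alpha^k$. Otherwise apply Theorem \ref{thm:per} with $f=A$ and $\phi_1=A^k$. The limit $F$ is positive and nondecreasing, and it commutes with multiplication by $\lambda$. Put
\[
\sigma=\lambda^{-d_1},\qquad T_1(x)=\frac{F^k(x)}{\sigma},\qquad T_0(x)=\frac{x-F^k(x)}{1-\sigma}.
\]
The maps $T_i$ are nondecreasing. Since $1-\sigma=\lambda^{-d_0}$, the limit of the recurrence gives
\begin{equation}
x=\sigma T_1(x)+(1-\sigma)T_0(x),\quad F(x)=\sigma F(T_1(x))+(1-\sigma)F(T_0(x)). \label{eq:avg}
\end{equation}
Thus $T_0$ and $T_1$ have the same closed set $Z$ of fixed points, and it contains $\lambda^jz$ for every integer $j$. We claim that $Z=(0,\infty)$.

Suppose that $(u,v)$ is a component of the complement. Both $T_i$ map $[u,v]$ into itself. Let $\ell$ be the affine function that agrees with $F$ at $u$ and $v$. If $F-\ell$ has a positive maximum on $[u,v]$, let $x$ be the last point where it is attained. By (\ref{eq:avg}) it is also attained at both $T_i(x)$, and one of these exceeds $x$, a contradiction. The same argument applies to $\ell-F$. So $F$ is affine on $[u,v]$. It is strictly increasing there, since $T_1(u)\ne T_1(v)$.

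Now $F$ commutes with $T_1$. Hence $F(u),F(v)\in Z$, while for $u<x<v$ we have $T_1(F(x))=F(T_1(x))\ne F(x)$. So $F$ maps $(u,v)$ affinely onto another component. Repeating this $k$ times shows that $T_1$ is affine on $[u,v]$. As it fixes both endpoints, it fixes the whole interval. This contradiction proves the claim.

Therefore $F^k(x)=\sigma x$, so $A^k(n)/n\to\sigma$, and $\log\sigma/\log(1-\sigma)=d_1/d_0$. If $k$ divided $d_1$, then $\lambda^{d_1/k}F$ would be a nondecreasing map whose $k$th iterate is the identity. Such a map is itself the identity, so $A(n)/n$ would converge. \qed
\end{proof}

In Example \ref{ex:osc} we have $k=2$ and $\sigma=1/2$. For the original initial conditions in (\ref{eq:Gr}), Isgur and Rahman \cite[Section 2]{IR} proved that $A$ is slow and that
\[
A(E_j)=E_{j-1}\quad(j\ge2),\qquad\text{where } E_1=\cdots=E_k=1,\quad E_j=E_{j-1}+E_{j-k}.
\]
Let $\rho>1$ be the root of $\rho^{-1}+\rho^{-k}=1$. Then $\sigma=\rho^{-k}$ and $1-\sigma=\rho^{-1}$, so the ratio of logarithms is $k$. Theorem \ref{thm:depth} therefore answers their question. The anchors $E_j$ also give a rate, through a bound on quadratic variation of the kind used conditionally in \cite{CMZ}.

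\begin{theorem}\label{thm:gr}
For every $k\ge1$, the sequence \emph{(\ref{eq:Gr})} satisfies
\[
A(n)/n=1/\rho+O(1/\sqrt{\log n}).
\]
\end{theorem}
\begin{proof}
Use the splitting with $\phi_1=A^k$, and put $d_1=k$ and $d_0=1$. For large $j$ we have $\phi_i(E_j)=E_{j-d_i}$. A \emph{state} is a pair $(x,j)$ with $E_j\le x\le E_{j+1}$. Its coordinates
\[
U=\rho^{-j}x,\qquad V=\rho^{1-j}A(x)
\]
are bounded, since $E_j=O(\rho^j)$. A \emph{step of type $i$} leads to the state $(\phi_i(x),j-d_i)$.

Let $\eta$ be the largest change in $U$ or $V$ between a given state and any state reachable from it in at most $k$ steps. We claim that
\begin{equation}
|V-U|\le(2+\rho)\eta. \label{eq:local}
\end{equation}
For $0\le l<k$, the map $g_l(y)=\rho^{1-j+l}A(\rho^{j-l}y)$ is nondecreasing and $\rho$-Lipschitz. The coordinates after $l$ steps of type 0 satisfy $V'=g_l(U')$, so $|g_l(U)-V|\le(1+\rho)\eta$. Also $g_{k-1}\circ\cdots\circ g_0(U)$ is the $U$-coordinate after one step of type 1. If $V-U\ge(1+\rho)\eta$, then $g_l(U)\ge U$ for every $l$, and monotonicity gives
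\[
U+\eta\ge g_{k-1}\circ\cdots\circ g_0(U)\ge g_{k-1}(U)\ge V-(1+\rho)\eta .
\]
The case $U-V\ge(1+\rho)\eta$ is symmetric. This proves (\ref{eq:local}).

Start at $(n,J)$ and take $T=\lfloor J/(2k)\rfloor$ independent random steps, of type $i$ with probability $\rho^{-d_i}$. Then $U_t$ is a martingale, and $V_t$ is a martingale up to an error $O(\rho^{-J/2})$ at each step. Both are bounded, so
\[
\sum_{t<T}\mathbb E\bigl[(U_{t+1}-U_t)^2+(V_{t+1}-V_t)^2\bigr]=O(1).
\]
Every sequence of $k$ steps has probability at least $\rho^{-k^2}$. So at time $t$, the number $\eta^2$ is at most a constant times the conditional expectation of the next $k$ squared increments of $U$ and $V$. With (\ref{eq:local}) this gives
\[
\sum_{t\le T-k}\mathbb E(V_t-U_t)^2=O(1).
\]
Since $\mathbb E(V_t-U_t)=V_0-U_0+O(J\rho^{-J/2})$, we conclude that $V_0-U_0=O(J^{-1/2})$. As $n$ has order $\rho^J$, this is the assertion. \qed
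\end{proof}

\section{Concluding Remarks}

We have shown that the leading behaviour of slow solutions obeys general laws, independent of the initial conditions. The ratio $A(n)/n$ converges for every recurrence in Theorem \ref{thm:all}, and for every recurrence of Conway type it converges or is asymptotically periodic in $\log n$. In Theorem \ref{thm:rate}, the rate found for Conway's sequence holds for all slow solutions.

The method does not reach (\ref{eq:Q}), which is not monotone, and Example \ref{ex:fast} shows that some such hypothesis is needed. Nor does it identify the limit of $M(n)/n$; we do not know whether that number is algebraic. Finally, in the spirit of \cite{CR}, one may ask whether an algorithm can tell, from a recurrence of Conway type and its initial conditions, which of the two behaviours a slow solution has.

\begin{thebibliography}{99}

\bibitem{BKT} Balamohan, B., Kuznetsov, A., Tanny, S.: On the behavior of a variant of Hofstadter's $Q$-sequence. J. Integer Seq. 10, Article 07.7.1 (2007)

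\bibitem{CR} Celaya, M., Ruskey, F.: An undecidable nested recurrence relation. arXiv:1203.0586 (2012)

\bibitem{CMZ} Cloitre, B., Ma, H., Zhang, W.: Meta-nested recurrences. arXiv:2611.15815 (2026)

\bibitem{Copson} Copson, E.T.: On a generalisation of monotonic sequences. Proc. Edinburgh Math. Soc. 17, 159--164 (1970)

\bibitem{EHOPR} Erd\H{o}s, P., Hildebrand, A., Odlyzko, A., Pudaite, P., Reznick, B.: The asymptotic behavior of a family of sequences. Pacific J. Math. 126, 227--241 (1987)

\bibitem{Gr} Grytczuk, J.: Another variation on Conway's recursive sequence. Discrete Math. 282, 149--161 (2004)

\bibitem{Guy} Guy, R.K.: Unsolved Problems in Number Theory, 3rd edn. Springer (2004)

\bibitem{GEB} Hofstadter, D.R.: G\"odel, Escher, Bach: An Eternal Golden Braid. Basic Books (1979)

\bibitem{HJT} Hwang, H.-K., Janson, S., Tsai, T.-H.: Identities and periodic oscillations of divide-and-conquer recurrences splitting at half. arXiv:2210.10968 (2022)

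\bibitem{ILM} Isgur, A., Lech, R., Moore, S., Tanny, S., Verberne, Y., Zhang, Y.: Constructing new families of nested recursions with slow solutions. SIAM J. Discrete Math. 30 (2016)

\bibitem{IR} Isgur, A., Rahman, M.: On variants of Conway and Conolly's meta-Fibonacci recursions. Electron. J. Combin. 18, P96 (2011)

\bibitem{KV} Kubo, T., Vakil, R.: On Conway's recursive sequence. Discrete Math. 152, 225--252 (1996)

\bibitem{Mallows} Mallows, C.L.: Conway's challenge sequence. Amer. Math. Monthly 98, 5--20 (1991)

\bibitem{OEIS} OEIS Foundation: The On-Line Encyclopedia of Integer Sequences, \texttt{https://oeis.org}

\end{thebibliography}

\end{document}
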